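# Undetectable Quantum Key Distribution over Bosonic Channels at Any Loss

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that covert secret key expansion is possible over a pure-loss bosonic channel of any positive transmissivity, with any nonzero amount of trusted thermal noise at the transmitter, and against coherent attacks. The net key grows as the square root of the number of modes, which is the optimal order for coherent-state transmitters. For thermal-loss channels we obtain the same conclusion above an explicit transmissivity. These results hold in the model of Tahmasbi and Bloch, whose protocol covers a narrow range of channels and attacks that act identically on each symbol. On the pure-loss channel, we also determine the optimal coherent-state throughput with forward reconciliation, which vanishes at 3 dB, and the optimal throughput with two-way discussion to first order in the limit of weak trusted noise. The main tool is an interactive sieve whose transcript is almost independent of the adversary's quantum system.

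## I. Introduction

Quantum key distribution (QKD) protects the value of a key against any attack allowed by quantum mechanics [2], but it does not hide the fact that a key is being exchanged. Hiding a transmission is the subject of covert communication. There, the sender conceals her signal in the fluctuations of a noisy background, and $n$ channel uses carry on the order of $\sqrt n$ bits [3, 4].

Combining the two goals raises a problem of accounting. The first covert QKD protocols spent more key on choosing when to transmit than they produced [5]. Key expansion was later obtained from covert communication itself [6], and from sparse signaling over finite-dimensional channels that are known or subject to restricted collective attacks [7]. Tahmasbi and Bloch [1] then proposed the model studied here. Alice's signal crosses a trusted noisy *probe*, after which the adversary, Eve, controls the channel to Bob. They proved that the probe is necessary, and they obtained positive throughput for a narrow range of bosonic channels, assuming that Eve attacks every symbol in the same way. Subsequent work on bosonic covert communication [8, 9] and on covert secrecy and entanglement generation [10, 11] assumes a known channel and a passive warden. The bosonic capacities in [8, 11] do not subtract the pre-shared key.

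Ordinary QKD overcomes high loss through announcements by Bob. In covert QKD, the public discussion must be independent of Eve's system, and the noise of the probe correlates Bob with Eve even when Alice is silent. For this reason, [1, Remark 2] sets reverse reconciliation aside. Forward reconciliation, however, fails once half of the light is lost.

We show that interaction removes this limit entirely on the pure-loss channel (Theorem 1). Alice and Bob look for rare coincidences between her pulses and his detections by discarding candidates in many small alternating steps. The genuine candidates stay hidden among decoys until the last steps. We also prove security against coherent attacks, with Eve's information equal to its value for the honest channel. This replaces the bound of [1, Theorem 3] by a tight one and leads to optimal throughputs in two regimes (Theorem 2).

Several ingredients come from earlier work. Coordination through a resolvability codebook is from [1], and encryption of the reconciliation messages is standard [16]. The sieve is a form of advantage distillation [12], modeled on the low-information protocols for the AND function of [13, 14]. Its information accounting is that of interactive key generation [15]. The photon budget below is the analogue of those in [8, 9]. Our security proof uses the expression of Eve's uncertainty through a pinched state [17] and linear combinations of test states, as in [18].

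Our results are asymptotic and, unlike [1], we do not aim at low complexity. For thermal-loss channels, an interval of transmissivities remains unresolved (Remark 1).

## II. Notation

Logarithms are natural, and $\Phi$ is the standard normal distribution function. We write $H$, $I$ and $D$ for entropy, mutual information and relative entropy. The thermal state with mean photon number $\nu$ is $\theta_\nu$, and $\theta_\nu^\alpha$ is its displacement by $\alpha$. For a vector $\alpha$, the same symbol denotes the product state.

For a faithful state $\omega=\sum_i p_i|i\rangle\langle i|$ and a Hermitian trace-class operator $X$, define
$$\|X\|_\omega^2\triangleq\sum_{i,j}\frac{|X_{ij}|^2}{\sqrt{p_ip_j}},\qquad X^\perp\triangleq X-\mathrm{tr}(X)\,\omega .$$
We drop the subscript when $\omega$ is the state of the system while Alice is idle. The trace norm is $\|\cdot\|_1$.

**Lemma 1.**

(a) The Hilbert norm $\|\cdot\|_\omega$ is multiplicative under tensor products and invariant under unitaries that commute with $\omega$. It satisfies $\|X\|_1\le\|X\|_\omega$, and $0\le X\le Y$ implies $\|X\|_\omega\le\|Y\|_\omega$.

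(b) We have $\|X\|_\omega^2=(\mathrm{tr}X)^2+\|X^\perp\|_\omega^2$. For a state $\rho$,
$$D(\rho\|\omega)\le\log\|\rho\|_\omega^2\le\|\rho^\perp\|_\omega^2 .$$

(c) For $\nu>0$, we have $D(\theta_\nu^\alpha\|\theta_\nu)=|\alpha|^2\log(1+1/\nu)$ and $\|\theta_\nu^\alpha\|_{\theta_\nu}=\exp\big(|\alpha|^2/\sqrt{\nu(\nu+1)}\big)$.

(d) For $\alpha\in\mathbb C^n$, the total photon count of $\theta_\nu^\alpha$ is distributed as an independent sum $M_0+M_1$. Here $M_0$ is a sum of $n$ independent geometric variables of mean $\nu$. The variable $M_1\ge0$ has mean $\|\alpha\|^2$ and variance $(2\nu+1)\|\alpha\|^2$, and it increases stochastically with $\|\alpha\|$.

*Proof.* See Appendix B. ∎

## III. Covert QKD Setup

Alice's idle state is the vacuum. The probe is a beam splitter of transmissivity $\tau\in(0,1)$ with a thermal environment of mean photon number $\bar n_E>0$, to which Eve has no access. Put $N\triangleq(1-\tau)\bar n_E$ and $\theta\triangleq\theta_N$. The probe maps the vacuum to $\theta$ and the coherent state $|\alpha/\sqrt\tau\rangle$ to $\theta^\alpha$. We always quote amplitudes after the probe.

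Alice and Bob share a uniform secret $R$ of $K_0$ nats. Alice sends $n$ modes, and Eve applies an arbitrary channel $Q^n\to B^nE$ to the output of the probe. Alice and Bob then exchange a bit string $C$ over an authenticated public channel. They either abort or accept keys $S_A,S_B$ of $K$ nats. The honest channel $\mathcal N$ is a beam splitter of transmissivity $\eta\in(0,1)$ with a thermal environment of mean photon number $\bar n\ge0$.

Let $\sigma$ be the final state, $\sigma^{\rm acc}$ its subnormalized accepted part, and $\rho_E^0$ Eve's state when Alice is idle. We require the following, the first three for every attack.

1. Correctness: $\mathbb P(\text{accept},\,S_A\ne S_B)\le\epsilon_n$.
2. Secrecy: $\|\sigma^{\rm acc}_{S_ACE}-\rho^{\rm unif}_{S_A}\otimes\sigma^{\rm acc}_{CE}\|_1\le\epsilon_n$.
3. Covertness: $\|\sigma_{CE}-\rho_C^{\rm unif}\otimes\rho_E^0\|_1\le\delta$.
4. Robustness: $\mathbb P(\text{abort})\le\epsilon_n$ over $\mathcal N^{\otimes n}$.

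These are the criteria of [1], with the first two weighted by the acceptance probability, as usual in composable security.

Fix $\delta\in(0,2)$. The *throughput* $T$ is the supremum of $\liminf (K-K_0)/\sqrt n$ over sequences of protocols with $\epsilon_n\to0$ and $K_0=O(\sqrt n)$ in which Alice sends randomly chosen coherent states. We write $T_\to$ for the supremum over *forward* protocols, in which Bob sends only a final accept or abort bit. Lower bounds on $T$ also apply to unrestricted transmitters.

Let $\mathcal N^c$ be the complementary channel of $\mathcal N$, and define
$$s\triangleq\sqrt{N(N+1)},\qquad \Gamma\triangleq2s\,\Phi^{-1}\!\left(\tfrac12+\tfrac\delta4\right),\qquad N_B\triangleq\eta N+(1-\eta)\bar n,$$
$$\kappa_B\triangleq\eta\log(1+1/N_B),\qquad \kappa_E\triangleq D\big(\mathcal N^c(\theta^1)\,\|\,\mathcal N^c(\theta)\big).$$
Equation (B3) gives $\kappa_E$ explicitly. Our main results are as follows.

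**Theorem 1.** Let $\mathsf x\triangleq\sqrt{N/(N+1)}$ and $\mathsf y\triangleq\sqrt{\bar n/(\bar n+1)}$. If
$$\eta>\eta^*\triangleq\frac{\mathsf y\,(1+\mathsf x\mathsf y)}{\mathsf x+\mathsf y},\tag{1}$$
then $0<T<\infty$. Positive throughput is attained with passive optics and homodyne and heterodyne detection at Bob. In particular, for $\bar n=0$, covert key expansion is possible for every $\eta>0$ and every $N>0$.

**Theorem 2.** (a) For every channel, $\Gamma(\kappa_B-\kappa_E)\le T_\to\le T\le\Gamma\kappa_B$.

For $\bar n=0$, the following also hold.

(b) We have $T_\to=0$ for $\eta\le1/2$, and for $\eta>1/2$,
$$T_\to=\Gamma\left[\eta\log\Big(1+\frac1{\eta N}\Big)-(1-\eta)\log\Big(1+\frac1{(1-\eta)N}\Big)\right]>0 .$$

(c) For every fixed $\eta$, we have $T=(1+o(1))\,\Gamma\,\eta\log(1/N)$ as $N\to0$.

(d) There is an absolute constant $N_0>0$ such that $T\ge\frac13\Gamma\eta\log(1/N)$ whenever $N\le N_0$ and $\eta\ge e^{-1/N}$.

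**Remark 1.** No key can be expanded for $\eta\le\mathsf y^2$, where $\mathcal N$ is entanglement breaking. Since $\eta^*\to\mathsf y$ as $N\to\infty$, a suitable probe gives expansion whenever $\eta>\mathsf y$. We do not know the exact threshold for $\bar n>0$. The interval $\mathsf y^2<\eta\le\eta^*$ remains open, except where $\kappa_B>\kappa_E$.

**Remark 2.** The constant obtained in the proof of Theorem 1 is very small. Part (d) of Theorem 2 gives a much better one when Alice can choose the probe. With $N=1/\log(1/\eta)$, it yields $T=\Omega\big(\eta/\sqrt{\log(1/\eta)}\big)$ as $\eta\to0$, which is linear in $\eta$ up to a logarithmic factor.

## IV. Role of the Probe and of the Honest Channel

The probe allows Alice to hide about $\Gamma\sqrt n$ photons, and the honest channel limits the key that each photon can provide.

**Theorem 3.** We have $T\le\Gamma\kappa_B$. If $\bar n=0$, then $T_\to\le\Gamma\max\{0,\kappa_B-\kappa_E\}$. If $\eta\le\bar n/(\bar n+1)$, then $T=0$.

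*Proof.* See Appendix A. ∎

## V. Protocol Description

We repeat a small scheme, called a round, $\Theta(\sqrt n)$ times and spread the signal over all $n$ modes. The discussion is encrypted, and its cost is recovered by extracting the new key from the plaintext transcript.

### A. Rounds

A *round* uses $m$ modes. Alice draws a finite random variable $X$ and then, given $X$, an amplitude $\alpha$ from a bounded subset of $\mathbb C^m$. Put $\bar\sigma\triangleq\mathbb E\,\theta^\alpha$ and $\bar\mu\triangleq\mathbb E\|\alpha\|^2$, and assume $\bar\mu>0$. There are two kinds of rounds.

- In a *forward* round, $U\triangleq X$ and the cost is $c\triangleq H(X|B)$.
- In an *interactive* round, Bob makes a measurement with finite outcome $Y$. The variable $U=u(X,Y)$ is the transcript $(U_1,U_2,\dots)$ of a finite deterministic dialogue, and $c\triangleq H(U|X)+H(U|Y)$. Private coins are included in $X$ and $Y$.

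All these quantities refer to the honest channel, with $E$ the output of $\mathcal N^c$. The *yield* of the round is
$$\Delta\triangleq H(U|E)-c-\log\|\bar\sigma\|^2 .\tag{2}$$

**Theorem 4.** Every round gives $T\ge\Gamma\Delta/\bar\mu$. A forward round gives the same bound on $T_\to$.

### B. From a round to a protocol

We may assume $\Delta>0$. Fix small $\gamma,\epsilon>0$, and group the rounds into blocks of $k\ge1/\gamma$. Lemmas 2 and 3 below provide $k$, test amplitudes $\alpha_1,\dots,\alpha_d\in\mathbb C^{km}$, and a bounded score function $f$. Put
$$t\triangleq\lceil2\|f\|_\infty^2/\epsilon^3\rceil+1,\qquad L\triangleq\Big\lfloor\frac{(1-\gamma)\Gamma\sqrt n}{k\bar\mu}\Big\rfloor,\qquad \ell\triangleq kL .$$
The quantities $k,d,f,t$ do not depend on $n$. Let $V_1,\dots,V_h$ be a public codebook of $n\times n$ unitaries, identified with passive interferometers.

1. *Coordination.* From $R$, the parties read a uniform index $r\le h$, a uniform ordered list of $t$ distinct test positions among $L+t$ blocks, uniform labels $j_1,\dots,j_t\le d$, and one-time pads. All of these are independent.

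2. *Transmission.* Alice places $\alpha_{j_i}$ in the $i$th test block and independent rounds in the other $L$ blocks, the key blocks. She appends zeros to obtain $\alpha\in\mathbb C^n$ and transmits $V_r\alpha$. Bob applies $V_r^{-1}$.

3. *Test.* Bob heterodynes the test blocks and obtains $\beta_1,\dots,\beta_t$. The test passes if the average of the scores $f(j_i,\beta_i)$ is at most a threshold that he draws uniformly from $[3\epsilon,4\epsilon]$.

4. *Reconciliation.* The parties form estimates of $U^\ell$. For an interactive round, they run the $\ell$ dialogues in parallel and compress each message against the listener's data. Each party computes its messages from its own data and its own estimates of the earlier messages. For a forward round, Alice compresses $X^\ell$ against Bob's quantum systems.

5. *Verification and privacy amplification.* Alice sends a two-universal hash of her estimate, of length $\lceil\log_2n\rceil$ bits. Bob answers with one bit, accepting if the test passed and the hashes agree. Both then apply a two-universal hash that maps their estimates to $K$ nats.

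The hash seeds are uniform bit strings sent in the clear by Alice. Every other message has a fixed length, is encrypted with a fresh pad, and is sent whether or not the test passed.

## VI. Protocol Analysis

### A. Covertness

**Theorem 5.** For all large $n$, there is a codebook with $\log h\le\ell\log\|\bar\sigma\|^2+O(\log n)$ for which the covertness condition holds against every attack.

*Proof.* The pads give $\sigma_{CE}=\rho_C^{\rm unif}\otimes\sigma_E$ exactly. By data processing, it suffices to compare the output of the probe with $\theta^{\otimes n}$. That output is $h^{-1}\sum_rV_r\varrho V_r^\dagger$, where $\varrho\triangleq\mathbb E\,\theta^\alpha$. By Lemma 1 and the triangle inequality,
$$\|\varrho\|\le\|\bar\sigma\|^\ell\max_j\|\theta^{\alpha_j}\|^t .$$

Draw the $V_r$ independently from the Haar measure, and let $\bar\varrho\triangleq\mathbb E\,V\varrho V^\dagger$. Interferometers commute with $\theta^{\otimes n}$, so
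$$\mathbb E\,\Big\|\frac1h\sum_rV_r\varrho V_r^\dagger-\bar\varrho\Big\|^2\le\frac{\|\varrho\|^2}h .$$
With $h\triangleq\lceil n\|\varrho\|^2\rceil$, some codebook therefore produces a state within $n^{-1/2}$ of $\bar\varrho$ in trace norm.

The subspaces of fixed total photon number are inequivalent irreducible representations of the unitary group. Hence $\bar\varrho$, like $\theta^{\otimes n}$, is a function of the total photon number. By Lemma 1(d), their distance is the $\ell_1$ distance between the laws of $M_0+M_1$ and $M_0$, where the law of $M_1$ is now averaged over $\alpha$.

The law $P_0$ of $M_0$ is negative binomial and thus log-concave, so $P_0(i-j)/P_0(i)$ is nondecreasing in $i$ for every $j\ge0$. The likelihood ratio of the two laws is therefore monotone, and
$$\|\bar\varrho-\theta^{\otimes n}\|_1=2\sup_i\big[\mathbb P(M_0+M_1>i)-\mathbb P(M_0>i)\big].$$
By the law of large numbers and Lemma 1(d), $M_1/\sqrt n\to(1-\gamma)\Gamma$ in probability. Moreover, $(M_0-nN)/(s\sqrt n)$ is asymptotically standard normal. The distance thus tends to $4\Phi\big((1-\gamma)\Gamma/(2s)\big)-2$, which is less than $\delta$. ∎

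### B. Security

Purify the output of the probe in one round as
$$|\phi\rangle_{AQ}=\sum_x\sqrt{P(x)}\,|x\rangle|\phi_x\rangle ,$$
where $A$ contains $x$ and the purifying system. Dilate Bob's measurement by an isometry $W:B\to\hat B$, with $W=\mathbf 1$ for a forward round. Then $U$ is the outcome of a projective measurement $\{\Pi_u\}$ on $A\hat B$. Let $\rho$ be the honest state of $A\hat B$, and write $H_E\triangleq H(U|E)$. We take $\gamma<H_E/3$.

**Lemma 2.** For all large $k$, there is a finite-rank operator $0\le F\le\mathbf 1$ on $(A\hat B)^k$ such that $\mathrm{tr}(F\rho^{\otimes k})\ge1-\epsilon$ and $\Pi_{u^k}F\Pi_{u^k}\le e^{-k(H_E-2\gamma)}\mathbf 1$ for all $u^k$.

Alice and Bob cannot measure $F$. The next lemma shows that their test estimates it.

**Lemma 3.** There are amplitudes $\alpha_1,\dots,\alpha_d$ and a bounded real function $f$ such that, for every completely positive trace-nonincreasing map $\mathcal M:Q^k\to B^k$,
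$$\left|\mathrm{tr}\big[(\mathbf 1-F')(\mathrm{id}\otimes\mathcal M)(\phi^{\otimes k})\big]-\frac1d\sum_j\int f(j,\beta)\,\langle\beta|\mathcal M(\theta^{\alpha_j})|\beta\rangle\frac{\mathrm d^{2km}\beta}{\pi^{km}}\right|\le\epsilon ,$$
where $F'\triangleq(W^{\otimes k})^\dagger FW^{\otimes k}$.

Both lemmas are proved in Appendix C.

**Theorem 6.** Let $K\le\ell\,[(1-\gamma)(H_E-3\gamma)-\gamma]$. For every attack, the correctness error is at most $1/n$, and the secrecy error is at most
$$4\sqrt{5\epsilon/\gamma}+e^{-\gamma(1-\gamma)\ell/2}+2/n .$$

*Proof.* If the two estimates agree, induction over the messages shows that both equal $U^\ell$. Verification accepts unequal estimates with probability at most $1/n$. This proves correctness, and it allows us to replace Alice's estimate by $U^\ell$ at a cost of $2/n$ in the secrecy error.

Consider a virtual measurement $\{F,\mathbf 1-F\}$ on each key block, and call the second outcome a failure. We claim that
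$$\mathbb E\big[\mathbf 1\{\text{pass}\}\cdot(\text{fraction of failures})\big]\le5\epsilon .\tag{3}$$
The left side is the probability that the test passes and a uniformly chosen key block fails. That block and the test positions form a uniform ordered list of $t+1$ distinct positions.

Fix the list. Define a map $\mathcal M$ on the chosen block by preparing all other modes, applying $V_r$, the attack and $V_r^{-1}$, and retaining the event that the test passes. By Lemma 3, at a cost of $\epsilon$, we may replace the chosen block by an additional test block and its failure indicator by its score.

After averaging over the list, the scores $f_1,\dots,f_{t+1}$ in this new experiment are exchangeable. Let $\bar f_i$ be the average of the first $i$ scores. The test passes with probability $\chi(\bar f_t)$, where $\chi$ takes values in $[0,1]$, is $(1/\epsilon)$-Lipschitz, and vanishes above $4\epsilon$. Since $|\bar f_t-\bar f_{t+1}|\le2\|f\|_\infty/t$,
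$$\mathbb E[\chi(\bar f_t)f_{t+1}]\le\mathbb E[\chi(\bar f_{t+1})f_{t+1}]+\epsilon^2=\mathbb E[\chi(\bar f_{t+1})\bar f_{t+1}]+\epsilon^2\le3\epsilon+\epsilon^2 .$$
The last step uses $\sup_z z\chi(z)=3\epsilon$. This proves (3).

Let $|\psi\rangle$ purify the subnormalized state of $(A\hat B)^\ell$ on the event that the test passes. We give Eve the whole purifying system, which can only help her. Define
$$F_L\triangleq\sum_{\mathcal S\subseteq\{1,\dots,L\},\ |\mathcal S|\le\gamma L}(\mathbf 1-F)^{\otimes\mathcal S}\otimes F^{\otimes\mathcal S^c}.$$
By (3) and Markov's inequality, $\langle\psi|\mathbf 1-F_L|\psi\rangle\le5\epsilon/\gamma$. The vector $|\psi'\rangle\triangleq\sqrt{F_L}|\psi\rangle$ therefore satisfies $\|\psi-\psi'\|_1\le2\sqrt{5\epsilon/\gamma}$.

By Lemma 2, for every $u^\ell$,
$$\big\|\sqrt{F_L}\,\Pi_{u^\ell}\sqrt{F_L}\big\|_\infty=\big\|\Pi_{u^\ell}F_L\Pi_{u^\ell}\big\|_\infty\le\lambda\triangleq2^Le^{-(1-\gamma)\ell(H_E-2\gamma)} .$$
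Thus, in $\psi'$, Eve's unnormalized state for each outcome $u^\ell$ is at most $\lambda\psi_E$. Restricting to acceptance, for any verification seed, can only decrease this operator. The encrypted messages are uniform and independent of $U^\ell$, the seeds, the decision and $E$.

The leftover hash lemma [2] states that, under such an operator bound, two-universal hashing to $K$ nats has secrecy error at most $\sqrt{e^K\lambda}$. It extends to separable $E$ by compression to finite-dimensional subspaces. Since $2^L\le e^{\gamma\ell}$, we have $e^K\lambda\le e^{-\gamma(1-\gamma)\ell}$. Passing from $\psi'$ back to $\psi$ changes each of the real and ideal states by at most $2\sqrt{5\epsilon/\gamma}$. ∎

*Proof of Theorem 4.* The honest channel commutes with $V_r$, so over it the blocks are independent. By Lemmas 2 and 3, the mean score is at most $2\epsilon$. By Chebyshev's inequality, the test fails with probability at most $\epsilon$.

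An i.i.d. classical source can be compressed, with vanishing error, at any rate above its entropy conditioned on the decoder's classical or quantum side information [20]. For an infinite-dimensional $B$, Bob first truncates the photon number, which changes $H(X|B)$ arbitrarily little by lower semicontinuity of the mutual information. In an interactive round, the rates of Alice's messages sum to $H(U|Y)$ and those of Bob's sum to $H(U|X)$. Hence $\ell(c+\gamma)$ nats suffice for reconciliation, and
$$K_0\le\ell\,(c+\gamma+\log\|\bar\sigma\|^2)+O(\log n).$$

Theorems 5 and 6 now give throughput at least $(1-\gamma)\Gamma(\Delta-O(\gamma))/\bar\mu$, with errors $O(\sqrt{\epsilon/\gamma})+o(1)$. This throughput does not depend on $\epsilon$. We let $\epsilon\to0$ sufficiently slowly with $n$, and then let $\gamma\to0$. ∎

### C. Throughput

It remains to find a round with positive yield. Let $\omega$ denote Eve's idle state over the honest channel, which is faithful for the dilation of Appendix B. Let $\omega_u$ be her state given $U=u$. For an interactive round, the chain rule gives
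$$H(U)-c=\sum_jI(U_j;\text{listener's data}\mid U^{j-1})=I(X;Y)-I(X;Y|U).\tag{4}$$
Since $I(U;E)\le\sum_uP(u)D(\omega_u\|\omega)$, Lemma 1(b) yields
$$\Delta\ge H(U)-c-\sum_uP(u)D(\omega_u\|\omega)-\|\bar\sigma^\perp\|^2 .\tag{5}$$

Let the *pulse* $\sigma_1$ be a mixture of $m$-mode states $\theta^\alpha$ with bounded amplitudes and $\mathbb E\|\alpha\|^2=\mu>0$. Put $\sigma_0\triangleq\theta^{\otimes m}$, and fix a binary measurement for Bob. Let $\xi_{ij}$ be Eve's unnormalized state when the probe outputs $\sigma_i$ and Bob obtains $j$. Put $q_i\triangleq\mathrm{tr}\,\xi_{i1}$.

**Lemma 4 (sieve).** Suppose that $0<q_0\le1/2$ and $q_1>0$, and that $\|\xi_{10}\|\le a$ and $\|\xi_{01}^\perp\|\le q_0b$ for some $a,b>0$. With $J\triangleq\lceil\log_2(1/q_0)\rceil$,
$$T\ge\frac\Gamma\mu\left[q_1\Big(\log\frac{q_1}{q_0}-1-D(\xi_{11}/q_1\,\|\,\omega)\Big)-q_0a-(5J+1)\,q_0ab\right].\tag{6}$$

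*Proof.* Alice sends $\sigma_{X_0}$, where $X_0$ is Bernoulli with a small parameter $p$. Bob's outcome is $Y_0$. Put $w\triangleq a/(q_0b)$. The parties take turns announcing "continue" or "quit", and the dialogue ends at the first "quit". A party whose bit is $1$ never quits. A party whose bit is $0$ acts as follows.

- Initially, Alice continues with probability $wp/(1-p)$.
- In each stage $j=1,\dots,J$, first Bob and then Alice continues with probability $1/2$.
- Finally, first Alice and then Bob quits with certainty.

Every transcript imposes separate conditions on $X$ and on $Y$, and it determines $X_0$ or $Y_0$. Hence $I(X;Y|U)=0$. With $\bar q\triangleq\mathbb P(Y_0=1)=q_0+O(p)$, Eq. (4) gives
$$H(U)-c=I(X_0;Y_0)\ge p\,D\big(\mathrm{Bern}(q_1)\|\mathrm{Bern}(\bar q)\big)\ge pq_1\Big(\log\frac{q_1}{\bar q}-1\Big).\tag{7}$$

We next bound the sum in (5). Write $\zeta_u\triangleq P(u)\omega_u$. By Lemma 1(b), transcript $u$ contributes at most $\|\zeta_u^\perp\|^2/\mathrm{tr}\,\zeta_u$. Since $\xi_{00}+\xi_{01}=\omega$, we have $\xi_{00}^\perp=-\xi_{01}^\perp$. There are five cases.

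1. Alice quits initially. Then $\omega_u=\omega$, and the contribution is zero.

2. Bob quits in stage $j$. Then $\zeta_u=p2^{-j}(w2^{1-j}\xi_{00}+\xi_{10})$. We have $\mathrm{tr}\,\zeta_u\ge pw4^{-j}$ and $\|\zeta_u^\perp\|\le p2^{1-j}a$. The contribution is at most $4pq_0ab$.

3. Alice quits in stage $j$. Then $\zeta_u=pw2^{-j}(2^{-j}\xi_{00}+\xi_{01})$. We have $\mathrm{tr}\,\zeta_u\ge pw4^{-j}$ and $\|\zeta_u^\perp\|\le p2^{-j}a$. The contribution is at most $pq_0ab$. Her final turn gives the same operator as stage $J$.

4. Bob quits in his final turn. Then $\zeta_u=p2^{-J}\xi_{10}$. With $z\triangleq\mathrm{tr}\,\xi_{10}$, the logarithmic bound in Lemma 1(b) limits the contribution to $pq_0\,z\log(a^2/z^2)\le pq_0a$.

5. Nobody quits. The contribution is $pq_1D(\xi_{11}/q_1\|\omega)$.

Finally, $\|\bar\sigma^\perp\|^2=p^2\|\sigma_1^\perp\|^2$ and $\bar\mu=p\mu$. We insert these bounds in (5), apply Theorem 4, and let $p\to0$. ∎

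The last term of (6) is small when Alice's signal and Bob's outcome are correlated more strongly than the product of their visibilities to Eve. Condition (1) provides such a pair on one mode.

**Lemma 5.** Assume (1). There are an amplitude $\alpha$ and a bounded function $g\ge0$ of Bob's homodyne outcome with the following property. Let $\rho^\alpha_{BE}$ be the honest output for $\theta^\alpha$, let $\omega^\alpha$ be its marginal on $E$, and put $v^\alpha\triangleq\mathrm{tr}_B(g\rho^\alpha_{BE})$. Then $\mathrm{tr}\,v^0=1$ and
$$\mathrm{tr}\,v^\alpha>5\,\|\omega^\alpha\|\,\|v^0\| .$$

*Proof.* See Appendix B. ∎

Using this pair at full strength could make the term $D(\xi_{11}/q_1\|\omega)$ too large. We therefore use it weakly on each of many modes, so that the joint effect of the two parties on Eve is of higher order.

*Proof of Theorem 1.* Put $a_1\triangleq\|\omega^\alpha\|\ge1$ and $b_1\triangleq\|v^0\|\ge1$. By Lemma 5,
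$$\Lambda\triangleq\frac{\mathrm{tr}\,v^\alpha-1}{a_1b_1}>4 .$$
For small $\varepsilon>0$, take the pulse
$$\sigma_1=\Big(\big(1-\tfrac\varepsilon{a_1}\big)\theta+\tfrac\varepsilon{a_1}\theta^\alpha\Big)^{\otimes m}.$$
For each mode, Bob performs homodyne detection and tosses a coin that shows heads with probability $\frac12\big[1+\frac\varepsilon{b_1}(g-1)\big]$. His outcome is $1$ if all $m$ coins show heads. Then
$$q_0=2^{-m},\qquad J=m,\qquad q_1=q_0(1+\Lambda\varepsilon^2)^m .$$

We have
$$0\le\xi_{10}\le\Big(\omega+\tfrac\varepsilon{a_1}(\omega^\alpha)^\perp\Big)^{\otimes m},\qquad \xi_{01}=q_0\Big(\omega+\tfrac\varepsilon{b_1}(v^0)^\perp\Big)^{\otimes m}.$$
By Lemma 1, we may take $a=b=(1+\varepsilon^2)^{m/2}$. Furthermore, $\xi_{11}/q_1=\zeta^{\otimes m}$, where
$$(1+\Lambda\varepsilon^2)\,\zeta=\omega+\frac\varepsilon{a_1}(\omega^\alpha)^\perp+\frac\varepsilon{b_1}(v^0)^\perp+\frac{\varepsilon^2}{a_1b_1}\big(v^\alpha-\omega^\alpha-v^0+\omega\big).$$
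The last operator has finite norm because $0\le v^\alpha\le\|g\|_\infty\,\omega^\alpha$. Thus $\|\zeta^\perp\|\le2\varepsilon+O(\varepsilon^2)$ and $D(\zeta\|\omega)\le4\varepsilon^2+O(\varepsilon^3)$.

Since $\Lambda>4$, we can fix $\varepsilon$ so that
$$\vartheta\triangleq\log(1+\Lambda\varepsilon^2)-D(\zeta\|\omega)>0 .$$
The bracket in (6), divided by $q_1$, is then at least
$$m\vartheta-1-(5m+2)\Big(\frac{1+\varepsilon^2}{1+\Lambda\varepsilon^2}\Big)^m,$$
which is positive for large $m$. Hence $T>0$. Theorem 3 gives $T<\infty$. ∎

Theorem 2 follows from three further choices of round, given in Appendix D.

### D. Example

The example of [1] has $\tau=0.9994$, $\bar n_E=11$ and $\bar n=0.01$. Then $N=0.0066$ and $\Gamma\ge0.102\,\delta$. Theorem 2(a) gives the following bounds, in nats per photon.

| $\eta$ | lower bound on $T/\Gamma$ | upper bound on $T/\Gamma$ |
|---|---|---|
| 0.99 | 4.87 | 4.98 |
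| 0.90 | 3.73 | 4.48 |
| 0.60 | 0.50 | 2.91 |

At $\eta=0.99$, we obtain $T\ge0.49\,\delta$. For comparison, with the value $\chi_2\approx6\times10^7$ reported in [1], its covertness bound admits at most $\delta\sqrt{2n/\chi_2}$ pulses. Each pulse has amplitude at most $0.6$ and carries less than $1.82$ nats by Lemma 1(c). The throughput certified there is thus below $3.4\times10^{-4}\,\delta$.

For the same $\bar n$, Theorem 1 gives expansion for all $\eta\ge0.133$ with $N=1$, and for all $\eta\ge0.1$ with a sufficiently noisy probe.

## Appendix A: Proof of Theorem 3

Let $Z$ denote all of Alice's classical data before the discussion, including $R$ and her amplitude $\alpha\in\mathbb C^n$. Fix $\Gamma'>\Gamma$, and let $\mathcal G\triangleq\{\|\alpha\|^2\le\Gamma'\sqrt n\}$.

Suppose first that Eve keeps all modes and tests whether the total count exceeds $nN+\Gamma'\sqrt n/2$. Put $\varphi\triangleq\Phi(\Gamma'/(2s))$. By Lemma 1(d), the test fires with probability $1-\varphi+o(1)$ when Alice is idle, and with probability at least $\varphi-o(1)$ outside $\mathcal G$. Covertness gives
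$$\varphi\,\mathbb P(\mathcal G)\ge2\varphi-1-\delta/2-o(1).$$
Hence $\mathbb P(\mathcal G)$, which does not depend on the attack, is bounded away from zero.

Now let Eve implement $\mathcal N^{\otimes n}$ and keep the complementary output. The abort probability vanishes, so we may regard the keys as always defined. By continuity of the conditional entropy [21], a key with secrecy error $\epsilon'$ satisfies $H(S_A|CE)\ge(1-\epsilon')K-2\log2$. We also have
$$H(S_A|CE)\le\log2+\mathbb P(\mathcal G)\,H(S_A|CE,\mathcal G)+(1-\mathbb P(\mathcal G))K .$$
From now on, we condition everything on $\mathcal G$, which only changes the law of $Z$. The preceding bounds and Fano's inequality give
$$H(S_A|CE)\ge(1-o(1))K-O(1),\qquad H(S_A|S_B)\le o(1)K+O(1).\tag{A1}$$

Let $\bar\rho_B,\bar\rho_E$ be the average outputs and $\rho^0_B,\rho_E^0$ the idle ones. By Lemma 1(c) and the description of Eve's states in Appendix B,
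$$I(Z;B^n)=\kappa_B\,\mathbb E\|\alpha\|^2-D(\bar\rho_B\|\rho_B^0),\qquad I(Z;E)=\kappa_E\,\mathbb E\|\alpha\|^2-D(\bar\rho_E\|\rho_E^0).\tag{A2}$$

The mutual information between the parties, conditioned on the transcript, cannot increase during a public discussion [1, Lemma 1]. Therefore
$$H(S_A|CE)-H(S_A|S_B)\le I(S_A;S_B|C)\le I(Z;B^nR)\le K_0+\kappa_B\Gamma'\sqrt n .$$
Together with (A1) and $K_0=O(\sqrt n)$, this gives $T\le\Gamma'\kappa_B$. We then let $\Gamma'\downarrow\Gamma$.

For a forward protocol, remove Bob's final bit from $C$, so that $(S_A,C)$ is a function of $Z$. By (A1),
$$(1-o(1))K-O(1)\le H(S_A|CE)-H(S_A|CB^nR)\le K_0+I(S_A;B^n|C)-I(S_A;E|C).$$
Let $\bar n=0$. If $\eta\le1/2$, then $B^n$ is a degraded version of $E$, and the last difference is nonpositive. If $\eta>1/2$, then $E$ is a degraded version of $B^n$. The chain rule and data processing bound the difference by $I(Z;B^n)-I(Z;E)$. By (A2) and data processing again, this is at most $(\kappa_B-\kappa_E)\Gamma'\sqrt n$.

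Finally, for $\eta\le\bar n/(\bar n+1)$, the channel $\mathcal N$ can be implemented by a measurement followed by a preparation [22]. If Eve does so and keeps the outcomes, then $I(S_A;S_B|CE)\le I(Z;B^nR|E)\le K_0$. Since (A1) also holds for this attack, $T=0$. ∎

## Appendix B: Gaussian Computations

### 1. Proof of Lemma 1

The quantity $\|X\|_\omega$ is the Hilbert–Schmidt norm of $\omega^{-1/4}X\omega^{-1/4}$. This gives (a), with Hölder's inequality for the trace norm. The inner product of $\omega$ with $X$ is $\mathrm{tr}X$, which gives the identity in (b). The quantity $\log\|\rho\|_\omega^2$ is the sandwiched Rényi divergence of order two, and it is at least the relative entropy [19].

The first formula in (c) holds because $\log\theta_\nu$ is affine in the photon number and displacement preserves entropy. For the second, let $\hat c$ be the annihilation operator and take $\alpha>0$ without loss of generality. Comparing Husimi functions shows that
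$$\theta_\nu^\alpha=e^{-\alpha^2/(\nu+1)}\,e^{\alpha\hat c^\dagger/(\nu+1)}\,\theta_\nu\,e^{\alpha\hat c/(\nu+1)} .$$
With $z\triangleq\alpha/\sqrt{\nu(\nu+1)}$, it follows that
$$\theta_\nu^{-1/2}\theta_\nu^\alpha\theta_\nu^{-1/2}=e^{-\nu z^2}e^{z\hat c^\dagger}e^{z\hat c}.$$
The expectation of this operator in $\theta_\nu^\alpha$ is $e^{2z\alpha}$, and it equals $\|\theta_\nu^\alpha\|_{\theta_\nu}^2$. All matrix entries in the number basis are nonnegative, which justifies rearranging the sums.

For (d), the generating function of the count is
$$G(z)^n\exp\Big(\frac{\|\alpha\|^2}{\nu+1}\big(zG(z)-1\big)\Big),\qquad G(z)\triangleq\frac1{1+\nu(1-z)} .$$
The second factor describes a compound Poisson variable with the stated properties. ∎

### 2. Eve's state

Purify $\theta$ by a two-mode squeezed vacuum with reference mode $\hat a$, and apply $\mathcal N$, with output mode $\hat b$. The resulting Gaussian state has
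$$\langle\hat a^\dagger\hat a\rangle=N,\qquad\langle\hat b^\dagger\hat b\rangle=N_B,\qquad\langle\hat a\hat b\rangle=\sqrt\eta\,s .$$
It is a two-mode squeezed thermal state. That is,
$$\hat a=\mathrm{ch}\,\hat d_1+\mathrm{sh}\,\hat d_2^\dagger,\qquad\hat b=\mathrm{ch}\,\hat d_2+\mathrm{sh}\,\hat d_1^\dagger,$$
where $\mathrm{ch}$ and $\mathrm{sh}$ are the hyperbolic cosine and sine of a squeezing parameter, and the $\hat d_i$ are independent thermal modes with means $n_i$. With $\Sigma\triangleq n_1+n_2+1$,
$$N=\mathrm{ch}^2n_1+\mathrm{sh}^2(n_2+1),\quad N_B=\mathrm{ch}^2n_2+\mathrm{sh}^2(n_1+1),\quad\sqrt\eta\,s=\mathrm{ch}\,\mathrm{sh}\,\Sigma .$$

The identity
$$(\mathrm{ch}^2p+\mathrm{sh}^2q)(\mathrm{sh}^2p+\mathrm{ch}^2q)=pq+\mathrm{ch}^2\mathrm{sh}^2(p+q)^2,\tag{B1}$$
applied to $N(N_B+1)$ and to $(N+1)N_B$, gives
$$P_1\triangleq n_1(n_2+1)=(1-\eta)N(\bar n+1),\qquad P_2\triangleq n_2(n_1+1)=(1-\eta)(N+1)\bar n .\tag{B2}$$

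Let Eve's mode $\hat e_i$ purify $\hat d_i$, with $\langle\hat d_i\hat e_i\rangle=s_i\triangleq\sqrt{n_i(n_i+1)}$. The two-mode squeezed vacuum has full Schmidt rank, so this purification defines a Stinespring dilation of $\mathcal N$. Eve's idle state is $\omega=\theta_{n_1}\otimes\theta_{n_2}$. If $\bar n=0$, then $n_2=0$, and we omit that mode and its terms.

Consider a centered Gaussian state and a quadrature $\hat q$ of one mode. Weighting the state by $e^{u\hat q}$, tracing out that mode and normalizing displaces every other mode $\hat c$ by $u\langle\hat q\hat c\rangle$ and preserves the covariance. This follows by completing the square in the Wigner function.

With $\hat q=\hat a+\hat a^\dagger$, this operation prepares the input $\theta^{us}$ and displaces Eve's modes by $u\,\mathrm{ch}\,s_1$ and $u\,\mathrm{sh}\,s_2$. Complex amplitudes follow by phase covariance. By Lemma 1(c),
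$$\kappa_E=\frac{\mathrm{ch}^2s_1^2\log(1+1/n_1)+\mathrm{sh}^2s_2^2\log(1+1/n_2)}{N(N+1)} .\tag{B3}$$
For $\bar n=0$, Eve receives $\theta_{(1-\eta)N}$ displaced by $\sqrt{1-\eta}\,\alpha$, so that $\kappa_E=(1-\eta)\log\big(1+\frac1{(1-\eta)N}\big)$.

### 3. Proof of Lemma 5

Take $\alpha=us$. First let $g$ be the unbounded function proportional to $e^{u'(\hat b+\hat b^\dagger)}$ with idle mean one. Then $v^0$ is $\omega$ displaced by $u'\,\mathrm{sh}\,s_1$ and $u'\,\mathrm{ch}\,s_2$, and $\mathrm{tr}\,v^\alpha=e^{2uu'\sqrt\eta\,s}$. By Lemma 1(c),
$$\log\frac{\mathrm{tr}\,v^\alpha}{\|\omega^\alpha\|\|v^0\|}=2uu'\sqrt\eta\,s-u^2(\mathrm{ch}^2s_1+\mathrm{sh}^2s_2)-u'^2(\mathrm{sh}^2s_1+\mathrm{ch}^2s_2).\tag{B4}$$
By (B1), this quadratic form is unbounded above exactly when
$$\eta s^2>s_1s_2+\eta s^2\,\frac{(s_1+s_2)^2}{\Sigma^2}.$$

Direct expansion gives $s_1s_2=\sqrt{P_1P_2}$ and
$$\Sigma^2-(s_1+s_2)^2=1+(\sqrt{P_1}-\sqrt{P_2})^2=\frac{\Sigma^2}{1+(\sqrt{P_1}+\sqrt{P_2})^2}.$$
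The condition therefore reads
$$\eta s^2>\sqrt{P_1P_2}\,\big[1+(\sqrt{P_1}+\sqrt{P_2})^2\big].$$
Substitute (B2), $N=\mathsf x^2/(1-\mathsf x^2)$ and $\bar n=\mathsf y^2/(1-\mathsf y^2)$, and put $z\triangleq(1-\eta)(\mathsf x+\mathsf y)/(1-\mathsf y^2)$. The condition becomes $(z-\mathsf x)(\mathsf yz+1)<0$. This is $z<\mathsf x$, which is equivalent to (1).

Choose $u,u'$ so that (B4) exceeds $\log5$, and replace $g$ by $\min\{g,g_0\}$ for a constant $g_0$. By Lemma 1(a), this does not increase $\|v^0\|$. By monotone convergence, $\mathrm{tr}\,v^\alpha$ tends to its previous value as $g_0\to\infty$. The ratio thus exceeds $5$ for large $g_0$, and it is unchanged when we rescale $g$ to have idle mean one. ∎

## Appendix C: Construction of the Test

### 1. Proof of Lemma 2

Let $\rho'\triangleq\sum_u\Pi_u\rho\Pi_u$. The system $E$ purifies $\rho$, and it also purifies each post-measurement state. Therefore $H(\rho)=H(E)$ and $H(\rho')=H(UE)$. Both are finite because Eve's energy is finite, and their difference is $H_E$.

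Let $\mathsf P$ project onto the eigenspaces of $\rho^{\otimes k}$ with eigenvalues at least $e^{-k(H(\rho)+\gamma)}$. Let $\mathsf P'$ project onto the eigenspaces of $\rho'^{\otimes k}$ with eigenvalues at most $e^{-k(H(\rho')-\gamma)}$. The projector $\mathsf P'$ commutes with every $\Pi_{u^k}$, so it has the same probability in $\rho^{\otimes k}$ as in $\rho'^{\otimes k}$. By the law of large numbers, both projectors have probability tending to one in $\rho^{\otimes k}$.

The finite-rank operator $F\triangleq\mathsf P'\mathsf P\mathsf P'$ therefore satisfies $\mathrm{tr}(F\rho^{\otimes k})\to1$. Since $\mathsf P\le e^{k(H(\rho)+\gamma)}\rho^{\otimes k}$,
$$\sum_{u^k}\Pi_{u^k}F\Pi_{u^k}\le e^{k(H(\rho)+\gamma)}\,\mathsf P'\rho'^{\otimes k}\mathsf P'\le e^{-k(H_E-2\gamma)}\mathbf 1 .\qquad∎$$

### 2. Proof of Lemma 3

For a bounded real function $g$, let $O_g\triangleq\pi^{-km}\int g(\beta)|\beta\rangle\langle\beta|\,\mathrm d^{2km}\beta$. These operators form a real vector space that contains the identity. Its norm closure contains every coherent projector. A trace-class operator with vanishing Husimi function is zero, so by the Hahn–Banach theorem the closure contains every compact Hermitian operator.

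Since $F'$ has finite rank, $\mathbf 1-F'$ is within $\epsilon/2$ in operator norm of a finite sum $\sum_iA_i\otimes O_{g_i}$ with bounded Hermitian $A_i$. The expectation of this sum is
$$\sum_i\mathrm{tr}\big[O_{g_i}\mathcal M(X_i)\big],\qquad X_i\triangleq\mathrm{tr}_{A^k}(A_i\phi^{\otimes k}).$$

The real span of the states $\theta^\alpha$ is dense in the Hermitian trace class. Indeed, suppose that a bounded operator $O$ has $\mathrm{tr}(O\theta^\alpha)=0$ for all $\alpha$. Then the bounded function $\langle\beta|O|\beta\rangle$ has zero convolution with a Gaussian. The translates of a Gaussian span a dense subspace of $L^1$, so this function vanishes and $O=0$.

We can therefore approximate each $X_i$ by a finite real combination $\sum_{j\le d}c_{ij}\theta^{\alpha_j}$. The map $\mathcal M$ does not increase the trace norm, so the resulting error can be made at most $\epsilon/2$ uniformly in $\mathcal M$. We take $f(j,\beta)\triangleq d\sum_ic_{ij}\,g_i(\beta)$. ∎

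## Appendix D: Proof of Theorem 2

All upper bounds follow from Theorem 3.

**Parts (a) and (b).** Use the one-mode forward round in which $\alpha=X$ is Bernoulli($p$). By Lemma 1(b) and data processing, the average outputs have relative entropy $O(p^2)$ from the idle ones. As in (A2),
$$I(X;B)=p\kappa_B-O(p^2),\qquad I(X;E)\le p\kappa_E .$$
Hence $\Delta\ge p(\kappa_B-\kappa_E)-O(p^2)$, while $\bar\mu=p$. We apply Theorem 4 and let $p\to0$. For $\bar n=0$, we have $\kappa_B>\kappa_E$ exactly when $\eta>1/2$, because $z\log(1+1/z)$ is increasing.

In the remaining parts, $\bar n=0$ and $m=1$, and Bob's bit indicates whether he detects any photon. Put $M\triangleq(1-\eta)N$, so that $\omega=\theta_M$. For a pulse of energy $\mu$,
$$q_0=\frac{\eta N}{1+\eta N},\qquad q_1=1-\frac{e^{-\eta\mu/(1+\eta N)}}{1+\eta N}.\tag{D1}$$

**Part (c).** Fix $\eta$ and $\mu$, and let $N\to0$. With probability $p$, Alice sends amplitude $\sqrt\mu$ with a uniform phase, and $X_0$ indicates this event. She announces "continue" for every pulse and for a random fraction of the idle rounds, chosen so that a continued round contains a pulse with probability $N$. In a continued round, Bob announces his bit $Y$.

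A round continues with probability $p/N$, and the other rounds contribute nothing to the sum in (5). We condition on continuing. Then $\mathbb P(Y=1)=O(N)$, and as in (7),
$$I(X_0;Y)\ge N(1-e^{-\eta\mu})\log(1/N)-O(N).$$

Eve's conditional states are diagonal in the number basis. Her photon count $Z'$ has mean $(1-\eta)(1+\mu)N$. The probability that neither she nor Bob receives a photon follows from (D1) with $\eta=1$. Subtracting it from $\mathbb P(Y=0)$ gives
$$\mathbb P(Y=0,\,Z'\ge1)=N\big(1-\eta+e^{-\eta\mu}-e^{-\mu}\big)+O(N^2).$$
We also have $H(Z'|Y)\ge-\mathbb P(Y=0,Z'\ge1)\log\mathbb P(Z'\ge1|Y=0)$. Therefore
$$\begin{aligned}\sum_yP(y)D(\omega_y\|\theta_M)&=\log(1+M)+\mathbb E[Z']\log(1+1/M)-H(Z'|Y)\\&\le N\big[(1-\eta)\mu-e^{-\eta\mu}+e^{-\mu}\big]\log(1/N)+O(N).\end{aligned}$$

We use the first expression in (4), then (5) and Theorem 4, and let $p\to0$ at fixed $N$. This gives
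$$\frac T\Gamma\ge\Big(\frac{1-e^{-\mu}}\mu-(1-\eta)\Big)\log\frac1N-O(1).$$
The coefficient tends to $\eta$ as $\mu\to0$. Since $\kappa_B=(1+o(1))\,\eta\log(1/N)$, part (c) follows.

**Part (d).** We apply Lemma 4 to the pulse $\theta^{\sqrt\mu}$ with $\mu=\sqrt N$. All estimates are for $N\to0$, uniformly in $e^{-1/N}\le\eta<1$. By (D1),
$$q_0=(1+o(1))\,\eta N,\qquad q_1=(1+o(1))\,\eta\sqrt N,\qquad J=O(1/N).$$

By Lemma 1(a) and (c), we may take $a=e$. Next, $\xi_{00}=(1-q_0)\,\theta_{(1-q_0)M}$, and summing a geometric series gives
$$\|\xi_{01}^\perp\|^2=\|\xi_{00}^\perp\|^2\le\frac{Mq_0^2}{1+M-Mq_0^2}\le Nq_0^2 .$$
We may thus take $b=\sqrt N$.

The pulse is a Gaussian mixture of coherent states $|\beta\rangle$ with $\mathbb E|\beta|^4\le2(\mu+N)^2=O(N)$. Given $\beta$, Bob detects a photon with probability at most $\eta|\beta|^2$, and Eve holds $|\sqrt{1-\eta}\,\beta\rangle$. The mean photon number of $\xi_{11}/q_1$ is therefore $(1-\eta)\,O(\sqrt N)$, and
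$$D(\xi_{11}/q_1\|\theta_M)\le\log(1+M)+O(\sqrt N)\,(1-\eta)\log(1+1/M)=o(1).$$
Here we used $(1-\eta)\log(1+1/M)\le\log(1+1/N)$.

Equation (6) now gives
$$T\ge\Gamma\eta\Big[\big(\tfrac12-o(1)\big)\log\frac1N-O(1)\Big],$$
which proves (d). ∎
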